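\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\PP}{{\bf P}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Non-holomorphic foliations by complex curves]{Non-holomorphic foliations by complex curves on projective surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a smooth foliation of a compact K\"ahler surface by complex curves need not be holomorphic. If $B$ is a compact Riemann surface, then $B\times\PP^1$ carries a nonsingular $C^\infty$ foliation by complex curves which is not holomorphic exactly when $B$ has genus at least two. The examples deform a linear foliation in infinitely many independent directions, which answers a question of Thom. They are not $C^1$ conjugate to any holomorphic foliation.
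\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a complex surface and let $\F$ be a nonsingular foliation of class $C^\infty$ on $X$ whose leaves are complex curves. In suitable local holomorphic coordinates $(w,z)$ the tangent bundle of $\F$ is spanned by $\partial_w+a\,\partial_z$, and the Frobenius condition reads
\begin{equation}\label{frob}
a_{\bar w}+\bar a\,a_{\bar z}=0 .
\end{equation}
The foliation is holomorphic precisely when its {\sl twist} $a_{\bar z}$ vanishes. Locally this is exceptional: smooth holomorphic motions and the Monge-Amp\`ere foliations of \cite{BK} give many twisted examples.

Global hypotheses are much more restrictive. Where it does not vanish, the twist defines on the leaves a metric of constant negative curvature (\cite{BB}, \cite{Burns}, \cite{DK}). It is known that $\F$ is holomorphic if its leaves are compact (\cite{DK}, \cite{Winkelmann}) or parabolic (\cite{KP}). Non-holomorphic examples exist on open surfaces, such as $\PP^2(\C)\setminus\PP^2(\R)$ (Loeb, see \cite{Winkelmann}), families of translation surfaces, and neighborhoods of curves of negative self-intersection (see \cite{Thom}). Thom \cite{Thom} asked when a neighborhood of a compact curve $C$ carries a non-holomorphic foliation with $C$ as a leaf, and whether the space of foliations on a fixed neighborhood can be infinite dimensional. The global form of the problem is the following: {\sl is every smooth foliation by complex curves of a compact K\"ahler surface holomorphic?} If so, the classification of Brunella \cite{Brunella} would describe all of them. We know of no earlier answer.

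We prove that the answer is negative. Let $B$ be a compact Riemann surface of genus $g\geq2$. A holomorphic $1$-form $\alpha$ on $B$ defines on $B\times\PP^1$ the linear foliation
\begin{equation}
dz=z\,\alpha .
\end{equation}
For almost every $\alpha$ we deform it, in infinitely many independent directions, into smooth foliations by complex curves which are not holomorphic (Theorem \ref{main}). The construction works on every ruled surface obtained by compactifying a line bundle of degree zero over $B$. The curves $z=0$ and $z=\infty$ remain leaves, so that for these curves Thom's question on the dimension has a positive answer. The new foliations preserve no continuous transverse conformal structure (Theorem \ref{conj}). For $g\leq1$, on the other hand, every smooth foliation of $B\times\PP^1$ by complex curves is holomorphic (Theorem \ref{iff}). The real analytic case is not settled here.

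We look for foliations invariant under the rotations of $z$. This turns \eqref{frob} into an equation on the cylinder $B\times\R$, which says that $y=\log|z|^2$ is harmonic on the leaves. Foliations of this kind are trivial when $\R$ is replaced by a compact interval (\cite{FFP}), while for random walks on the line analogous harmonic coordinates exist in the Lipschitz class (\cite{DKNP}). The difficulty is to obtain infinitely many derivatives, especially at the two ends. We solve the linearized equation in a long central part of the cylinder by Kohn's method of weights (\cite{Kohn}; see \cite{OS} for Levi flat manifolds), with an artificial viscosity as in Moser \cite{Moser}. The resulting solution is too large at the boundary of that part. We continue it with a constant coefficient operator whose kernel decays at any prescribed exponential rate, and it is here that $g\geq2$ is used. A Newton iteration concludes the proof.

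\section{Reduction to the cylinder and the linear problem on its ends}

Let $B$ be a compact Riemann surface with a fixed conformal metric. Denote by $\HH$ the space of complex harmonic $1$-forms on $B$ and by $\HH_\Z$ the subgroup of those with periods in $2\pi i\Z$. Then $\Gamma=\{n^{0,1}\mid n\in\HH_\Z\}$ is a lattice in the space of antiholomorphic $1$-forms. We write $\|\cdot\|$ for $L^2$ norms. In this section and the next we assume:

\medskip
\noindent $(A1)$ $B$ has genus $g\geq2$;

\medskip
\noindent $(A2)$ $X=\PP(\mathcal L\oplus\mathcal O)$, where $\mathcal L$ is a holomorphic line bundle of degree zero on $B$;

\medskip
\noindent $(A3)$ $\alpha\neq0$ is a holomorphic $1$-form on $B$ and, for some $c>0$,
\[
\|\nu-\zeta\bar\alpha\|\geq c\|\nu\|^{-2}\qquad\text{for all }\nu\in\Gamma\setminus\{0\},\ \zeta\in\C .
\]

Almost every $\alpha$ satisfies $(A3)$. Indeed, the lines in $\C^g$ which pass within $c\|\nu\|^{-2}$ of $\nu$ form a set of measure $O\big((c\|\nu\|^{-3})^{2g-2}\big)$, and the sum over $\nu$ converges because $6g-6>2g$.

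Since $\mathcal L$ is unitary flat, $X$ has fiber coordinates $z$ which are defined up to constant factors of modulus one. Thus $dz/z$ and $y=\log|z|^2$ are globally defined outside the curves $C_0=\{z=0\}$ and $C_\infty=\{z=\infty\}$.

By a {\sl form} we mean a $(1,0)$-form on $B$ depending on $y\in\R$. Primes and superscripts $(j)$ denote derivatives in $y$, while $\partial$ and $\db$ act on $B$. If the metric is $\varrho|dw|^2$, we identify $F\,d\bar w\wedge dw$ with the function $F/\varrho$. For forms $u,v$ the expressions $\db u$ and $\bar uv$ are then functions, and $\bar uu=|u|^2$. Integrals are taken with respect to the area of $B$ and to $dy$. For a function $f$ and a form $u$ on $B\times\R$ we put
\begin{gather*}
|f|_j=\max_{i\leq j}\sup|f^{(i)}|,\qquad
|u|_j=\max_{i\leq j}\sup\big(|u^{(i)}|+|\db u^{(i)}|\big),\\
p_k(u)=\sup|u|+\max_{1\leq i\leq k}\sup e^{k|y|}|u^{(i)}|\qquad(k\geq1).
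\end{gather*}
By \eqref{frob}, the line field $dz=z\,a$ defined by a form $a$ is integrable if and only if
\begin{equation}\label{eq}
E(a):=\db a+\bar a\,a'=0 .
\end{equation}
We have
\begin{equation}\label{taylor}
E(a+u)=E(a)+P_au+\bar u\,u',\qquad P_au=\db u+\bar a\,u'+\bar u\,a' .
\end{equation}

The first lemma extends the foliation across $C_0$ and $C_\infty$.

\begin{Lem}\label{extend}
Let $a$ be a weak solution of \eqref{eq}, continuous together with all its $y$-derivatives. Suppose that $p_k(a)<\infty$ for all $k$ and that $a\to\lambda_\pm\alpha$ as $y\to\pm\infty$, where $\lambda_\pm\in\C$. Then $dz=z\,a$ defines a $C^\infty$ foliation $\F_a$ of $X$ by complex curves, transverse to the ruling and with $C_0,C_\infty$ as leaves. It is holomorphic if and only if $a'\equiv0$. For every $r$ there is $k$ such that $T\F_a\to T\F_\alpha$ in $C^r$ as $p_k(a-\alpha)\to0$.
\end{Lem}

\begin{proof}
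Fix $k$ and put $q=p_k(a-\alpha)$ and $b=a-\lambda_-\alpha$. For $y\leq1$ and $j\leq k$ we have $|b^{(j)}|\leq Cqe^{ky}$, and
\[
\db b=-\overline{(\lambda_-\alpha+b)}\;b' .
\]
Differentiate this equation in $y$ and apply the elliptic estimates for $\db$ on $B$. Since $W^{l,4}(B)$ is an algebra for $l\geq1$, induction on $l$ gives
\[
\|b^{(j)}(\cdot,y)\|_{W^{l,4}}\leq Cqe^{ky}\qquad(j+l\leq k,\ y\leq1),
\]
where $C$ depends on $k$ and on an upper bound for $q$. A derivative in $z$ or $\bar z$ costs a factor $e^{-y/2}$. As $k$ is arbitrary, $zb$ is smooth and extends by zero to a smooth coefficient which is flat along $C_0$. The same argument applies at $C_\infty$, and these estimates also prove the last assertion. Finally $\partial_{\bar z}(za)=(z/\bar z)a'$, and $a'\equiv0$ implies $\db a=0$.
\end{proof}

The Fourier transform in $y$ changes $P_{\lambda\alpha}$ into a member of the family
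\[
D_h=\db+h^{0,1}\colon W^{1,4}\to L^4,\qquad h\in\HH .
\]
Here $W^{1,4}\subset C^0$ is the Sobolev space of $(1,0)$-forms on $B$, and $L^4$ consists of functions on $B$.

\begin{Lem}\label{family}
There are operators $G_h\colon L^4\to W^{1,4}$, functionals $\ell_h$ on $L^4$, and elements $\omega_h\in L^4$, $\sigma_j(h)\in W^{1,4}$, $\theta_j(h)\in\C$ $(1\leq j\leq2g)$, all holomorphic in $h\in\HH$, such that:

\noindent $(i)$ $D_hG_hf=f+\ell_h(f)\,\omega_h$ and $D_h\sigma_j=\theta_j\omega_h$; moreover $\ell_0(f)=-\int_Bf$ and $\theta_j(0)=0$;

\noindent $(ii)$ on every set where $\re h$ is bounded, the quantities $\|G_h\|_{L^4\to C^0}$, $\|\ell_h\|$, $\sup|\sigma_j|$ and $|\theta_j|$ are bounded, and $\sum|\theta_j(h)|\geq c\dist(h^{0,1},\Gamma)$ for some $c>0$;

\noindent $(iii)$ if $h^{0,1}\notin\Gamma$, then $\theta_i\sigma_j-\theta_j\sigma_i\neq0$ at $h$ for some $i,j$.
\end{Lem}

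\begin{proof}
Fix $p\in B$ and a smooth function $\omega_0$, supported in a coordinate disc centered at $p$, which is the density of a rotation invariant probability measure. Put
\[
\omega_h=\omega_0\exp\Big(-\int_p^wh\Big),\qquad
\Phi_n=\exp\int_p^wn\quad(n\in\HH_\Z).
\]
Then $|\Phi_n|=1$, $D_{h+n}=\Phi_n^{-1}D_h\Phi_n$ and $\omega_{h+n}=\Phi_n^{-1}\omega_h$.

The operator $D_h$ is the Cauchy-Riemann operator of a line bundle of degree $2g-2$, so it has index $g-1$. Its cokernel is dual to the space of solutions of $\db\Phi=h^{0,1}\Phi$. This space is zero unless $h^{0,1}=n^{0,1}$ for some $n\in\HH_\Z$, in which case it is spanned by $\Phi_n$. In that case $h-n$ is holomorphic, and $\int\Phi_n\omega_h=1$ by the mean value property. Hence
\[
\widetilde D_h(u,c)=D_hu-c\,\omega_h
\]
is surjective for every $h$. Its kernels $\K_h$ form a holomorphic vector bundle of rank $g$. By the identifications $(h,u,c)\sim(h+n,\Phi_n^{-1}u,c)$, this bundle descends to the Stein manifold $\HH/\HH_\Z\simeq(\C^*)^{2g}$.

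Choose distinct points $q_1,\dots,q_{2g-1}$, coordinates near them and paths from $p$ to them. The map
\[
J_h(u,c)=\Big(c,\ u(q_1)\exp\int_p^{q_1}h,\ \dots,\ u(q_{2g-1})\exp\int_p^{q_{2g-1}}h\Big)\in\C^{2g}
\]
respects the identifications. It is injective on $\K_h$, since a nonzero solution of $D_hu=0$ has at most $2g-2$ zeros. By Cartan's Theorem B, its restriction to $\K_h$ has a left inverse $\Pi_h\colon\C^{2g}\to\K_h$ which is holomorphic on $\HH/\HH_\Z$. Let $(\sigma_j,\theta_j)$ be the images under $\Pi_h$ of the standard basis. Let $(G_hf,\ell_hf)$ be the unique solution of
\[
\widetilde D_h(u,c)=f,\qquad\Pi_hJ_h(u,c)=0 .
\]
This gives the two identities in $(i)$. Integrating them over $B$ when $h^{0,1}=0$, we find that $\ell_h(f)=-\int f$ and $\theta_j(h)=0$ for such $h$.

A set where $\re h$ is bounded is relatively compact modulo $\HH_\Z$. Translation by $n$ changes our objects only through multiplications by $\Phi_n^{\pm1}$. The upper bounds in $(ii)$ follow. If $h^{0,1}\notin\Gamma$, then $D_h$ is onto, so some $\theta_i(h)\neq0$. Since the pairs $(\sigma_j,\theta_j)$ span a space of dimension $g\geq2$, we get $(iii)$.

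By compactness and periodicity, it remains to prove the lower bound in $(ii)$ near a point $h_0$ with $h_0^{0,1}=0$. Let $h$ be close to $h_0$, with $\beta=h^{0,1}\neq0$. Put $u=\bar\beta/\|\beta\|$ and $f=D_hu=|\beta|^2/\|\beta\|$. Then $\int f=\|\beta\|$ and $\|f\|_{L^4}\leq C\|\beta\|$, so that $|\ell_hf|\geq\|\beta\|/2$. The element $(u-G_hf,-\ell_hf)$ of $\K_h$ is a combination of the $(\sigma_j,\theta_j)$ with bounded coefficients. Therefore $\sum|\theta_j(h)|\geq c\|\beta\|$.
\end{proof}

Denote by $\N$ the space of smooth forms $b$ such that $P_\alpha b=0$ and $e^{k|y|}b^{(j)}$ is bounded for all $j,k$.

\begin{Prop}\label{ends}
Assume $(A1)$ and $(A3)$.

\noindent $(i)$ The forms in $\N$ which are real analytic in $y$ span an infinite dimensional space.

\noindent $(ii)$ Let $N\geq1$, $R\geq2$, $|\lambda-1|\leq1/2$, and let $f$ be a smooth function supported in $\{|y|\leq1\}$. There is a smooth form $u$, equal to zero for $y\leq-R$ and to a constant multiple of $\alpha$ for $y\geq R$, such that
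\[
|u|_j\leq C_{N,j}|f|_{j+12}\quad(j\geq0),\qquad
|P_{\lambda\alpha}u-f|_0\leq C_Ne^{-NR}|f|_{12}.
\]
The same holds with the two ends exchanged.
\end{Prop}

\begin{proof}
For $\xi\in\C$ put $h(\xi)=i\xi(\lambda\alpha+\bar\lambda\bar\alpha)$. The Fourier transform takes $P_{\lambda\alpha}$ to $D_{h(\xi)}$, and $\re h(\xi)$ is bounded on every horizontal strip. We regard the objects of Lemma \ref{family} as entire functions of $\xi$.

For $(i)$ take $\lambda=1$. By Lemma \ref{family}, some $\sigma=\theta_i\sigma_j-\theta_j\sigma_i$ is not identically zero. It satisfies $D_{h(\xi)}\sigma=0$ and is bounded on strips. For every polynomial $q$ the form
\[
b=\int_\R q(\xi)e^{-\xi^2}\sigma(\xi)e^{i\xi y}\,d\xi
\]
is entire in $y$ and solves $P_\alpha b=0$. It is smooth by ellipticity on $B$, as in Lemma \ref{extend}. Shifting the line of integration shows that $b\in\N$. The map $q\mapsto b$ is injective.

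For $(ii)$ write $\langle\xi\rangle=1+|\xi|$. The functions $\phi_j=\theta_j/\xi$ are holomorphic and bounded on the strip $|\im\xi|\leq N+3$. By $(A3)$,
\[
\dist(i\xi\bar\lambda\bar\alpha,\Gamma)\geq c\min\big(|\xi|,\langle\xi\rangle^{-2}\big),
\]
so that $\sum|\phi_j|\geq c\langle\xi\rangle^{-3}$ on this strip, uniformly in $\lambda$. We now use the Koszul argument of \cite{Hormander}. Put $\eta_j=\bar\phi_j/\sum_i|\phi_i|^2$ and
\[
\beta_{ij}(\xi)=\frac1\pi\int_{|\im\zeta|<N+2}\frac{e^{-(\xi-\zeta)^2}}{\xi-\zeta}\,
\eta_i(\zeta)\frac{\partial\eta_j}{\partial\bar\zeta}(\zeta)\,dA(\zeta).
\]
On $|\im\xi|<N+2$ we have $\eta_j=O(\langle\xi\rangle^3)$ and $\partial_{\bar\xi}\eta_j=O(\langle\xi\rangle^6)$. Hence $\beta_{ij}=O(\langle\xi\rangle^9)$ there, and $\partial_{\bar\xi}\beta_{ij}=\eta_i\partial_{\bar\xi}\eta_j$. The functions $F_j=\eta_j+\sum_i(\beta_{ji}-\beta_{ij})\phi_i$ are therefore holomorphic, and
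\[
\sum F_j\theta_j=\xi,\qquad F_j=O(\langle\xi\rangle^9).
\]

Fix a smooth function $H(y)$ equal to $0$ for $y\leq-1$ and to $1$ for $y\geq1$. Since $P_{\lambda\alpha}(H\alpha)=\bar\lambda|\alpha|^2H'$, there is a constant $c_1=O(|f|_0)$ such that $f_0=f-c_1P_{\lambda\alpha}(H\alpha)$ has integral zero on $B\times\R$. Let $\hat f_0(\xi)=\int f_0e^{-i\xi y}dy$. Then $\ell\hat f_0$ vanishes at $\xi=0$, so
\[
W(\xi)=G\hat f_0-\frac{\ell\hat f_0}{\xi}\sum F_j\sigma_j
\]
is holomorphic. It satisfies $D_{h(\xi)}W=\hat f_0$. For every $k$ and $|\im\xi|\leq N$ we have $\sup_B|W|\leq C\langle\xi\rangle^{9-k}|f|_k$. The inverse Fourier transform $u_0$ of $W$ is thus a smooth solution of $P_{\lambda\alpha}u_0=f_0$. Integrating along $\im\xi=\pm N$ gives
\[
|u_0^{(j)}|\leq C_{N,j}e^{-N|y|}|f|_{j+11},
\]
and the equation bounds $\db u_0^{(j)}$ at the cost of one more derivative.

Let $\kappa(y)$ be a cutoff, with derivatives bounded independently of $R$, equal to $1$ for $|y|\leq R-1$ and to $0$ for $|y|\geq R$. Then $u=c_1H\alpha+\kappa u_0$ has the required properties, because $P_{\lambda\alpha}u-f=\kappa'\bar\lambda\bar\alpha u_0$. To exchange the ends, subtract $c_1\alpha$.
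\end{proof}

\section{Solving the equation on the whole cylinder}

We first choose a weight. Let $\gamma(y)=(1+y^2)^{-1}$, and let $\Psi''=\gamma$ with $\Psi(0)=\Psi'(0)=0$. Take a smooth real function $\chi$ on $B$ such that $\Delta\chi=\chi_{w\bar w}/\varrho\geq1$ in a neighborhood $U$ of the zeros of $\alpha$. Fix $0<\delta_0\leq1$ so that $\sup|a-\alpha|\leq\delta_0$ forces $|a|$ to be bounded below outside $U$, and forces $|\lambda-1|\leq1/2$ when $a=\lambda\alpha$.

For a smooth form $a$ with $\sup|a-\alpha|\leq\delta_0$ we write locally $V=\partial_w+a\,\partial_y$. Applied to functions, $V$ and $\bar V$ produce forms and conjugates of forms. Expressions such as $\bar Vu$ and $V\bar Vv$ are regarded as functions, by the convention of Section 2. With $E=E(a)$ we have
\[
\bar Va=E,\qquad[V,\bar V]=(\bar E-E)\,\partial_y .
\]
Put $\psi=\Psi+\delta\gamma\chi$. Since $|\gamma'|+|\gamma''|\leq C\gamma$, we get
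\begin{align*}
\re V\bar V\psi&=\psi'\re E+|a|^2\psi''+2\delta\gamma'\re(\bar a\,\partial\chi)+\delta\gamma\Delta\chi\\
&\geq\gamma\big(\tfrac12|a|^2+\delta\Delta\chi-C\delta^2\big)-C|E| .
\end{align*}
Considering $U$ and its complement separately, we can fix $\delta>0$ and $c_0>0$, independent of $a$, such that
\begin{equation}\label{weight}
\re V\bar V\psi\geq c_0\gamma-C|E| .
\end{equation}
All derivatives of $\psi$ of positive order are bounded.

\medskip
\noindent{\bf Definition.} Let $m\geq10^4$ and $M\geq4$ be integers, let $L\geq40$, and put $\eps=e^{-ML}$. A smooth form $a$ is an {\sl approximate solution of type} $(m,M,L)$ if it is a constant multiple $\lambda_\pm\alpha$ of $\alpha$ for $\pm y\geq L$, and
\[
p_1(a-\alpha)\leq\delta_0,\qquad|E(a)|_0\leq\eps,\qquad|a|_m\leq\eps^{-1/10}.
\]

For such a form $|a'|^2\leq\gamma$, and $E$ is supported in $\{|y|\leq L\}$. We set
\[
K=\eps^{-1/10},\qquad\Lambda=(K/\eps)^{1/(m-1)} .
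\]
The notation $A_1\lesssim A_2$ will mean that $A_1\leq e^{C(m)L}A_2$ as soon as $L$ is large in terms of $m$ and $M$. It is essential that $C(m)$ does not depend on $M$.

The interpolation inequalities for bounded functions on $\R$ give $|a^{(i)}|\leq C_mK^{(i-1)/(m-1)}$ for $1\leq i\leq m$. Hence $|E|_{m-1}\leq C_mK$. Interpolating again, we obtain
\begin{equation}\label{interp}
|a^{(i)}|\leq C_m\Lambda^{i-1}\quad(1\leq i\leq m),\qquad
|E|_j\leq C_m\eps\Lambda^j\quad(j\leq m-1).
\end{equation}

\begin{Lem}\label{center}
Let $a$ be an approximate solution of type $(m,M,L)$, with $L$ large in terms of $m$. On $\{|y|\leq2L\}$ there is a smooth form $\tilde u$ which satisfies there
\[
|\tilde u|_j\lesssim\eps\Lambda^{j+7}\quad(j\leq m-8),\qquad
|E+P_a\tilde u|_0\lesssim\eps^2\Lambda^7 .
\]
\end{Lem}

\begin{proof}
Define $t$ by $2c_0t=8m^2+21$, and consider the real linear operator
\[
Tu=e^{-t\psi}P_a(e^{t\psi}u)=\bar Vu+t(\bar V\psi)u+\bar u\,a' .
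\]
We use the real scalar product $(u,v)=\re\int u\bar v$ on $B\times\R$. The transpose of $V$ is $-V-a'$, so the adjoint of $T$ is
\[
Av=A_0v-a'(v-\bar v),\qquad A_0v=-Vv+t(V\psi)v .
\]

\medskip
\noindent{\bf Step 1:} {\sl The basic estimate.} Put $B_0v=\bar Vv+t(\bar V\psi)v$. For a smooth function $v$ with compact support,
\[
|A_0v|^2-|B_0v|^2=|Vv|^2-|\bar Vv|^2-2t\re\big(\bar V\psi\,V|v|^2\big).
\]
Integration by parts gives
\begin{align*}
\|Vv\|^2-\|\bar Vv\|^2&=\int\big((\bar E-E)v'-\bar a'\,Vv+a'\,\bar Vv\big)\bar v,\\
-\int\bar V\psi\,V|v|^2&=\int\big(V\bar V\psi+a'\,\bar V\psi\big)|v|^2 .
\end{align*}
When $Vv$ and $\bar Vv$ on the right are expressed through $A_0v$ and $B_0v$, the terms containing $a'\bar V\psi$ cancel. We are left with
\begin{align*}
\|A_0v\|^2=\|B_0v\|^2&+2t\int(\re V\bar V\psi)|v|^2\\
&+\re\int\big((\bar E-E)v'+\bar a'A_0v+a'B_0v\big)\bar v .
\end{align*}
By \eqref{weight} and $|a'|^2\leq\gamma$,
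\[
2\|A_0v\|^2\geq\int\big((2c_0t-\tfrac12)\gamma-2Ct\eps\big)|v|^2-\eps\|v'\|^2-\eps\|v\|^2 .
\]
Moreover $|A_0v|^2\leq2|Av|^2+8\gamma|v|^2$.

Let $\mu(y)$ be a smooth function equal to $0$ for $|y|\leq2L$ and to $1$ for $|y|\geq2L+1$, with derivatives bounded independently of $L$. Put
\[
Q(v)=\|Av\|^2+\eps\|v'\|^2+\|\mu v\|^2 .
\]
The preceding inequalities yield
\[
4Q(v)\geq\int\big(8m^2\gamma+4(\gamma+\mu^2)-(2Ct+1)\eps\big)|v|^2 .
\]
Since $\gamma+\mu^2\geq(10L^2)^{-1}$ and $\eps\leq e^{-L}$, for large $L$ we get
\begin{equation}\label{basic}
Q(v)\geq2m^2\|a'v\|^2+\frac1{20L^2}\|v\|^2 .
\end{equation}
It follows that $Q$ controls $v$, $v'$ and $\partial v$ in $L^2$. It is therefore coercive on $W^{1,2}(B\times\R)$, where \eqref{basic} holds by density.

Let $f=-e^{-t\psi}E$. By the Lax-Milgram lemma there is a solution of
\begin{equation}\label{system}
u=Av,\qquad Tu-\eps v''+\mu^2v=f .
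\end{equation}
The equation for $v$ is uniformly elliptic, with principal part $-\bar VV-\eps\partial_y^2$. Its coefficients are bounded together with all their derivatives. Thus all derivatives of $v$ are in $L^2$.

\medskip
\noindent{\bf Step 2:} {\sl Derivatives in $y$.} We claim that
\begin{equation}\label{Ltwo}
\|u^{(j)}\|+\|v^{(j)}\|\lesssim\eps\Lambda^j\qquad(j\leq m-1).
\end{equation}
Differentiating \eqref{system} $j$ times, we find
\begin{gather*}
u^{(j)}=Av^{(j)}-ja'v^{(j)}+r_j,\\
Tu^{(j)}+j\bar a'u^{(j)}-\eps v^{(j+2)}+\mu^2v^{(j)}=f^{(j)}+s_j .
\end{gather*}
By \eqref{interp}, $r_j$ and $s_j$ are sums of terms $u^{(i)}$, $v^{(i)}$ with $i<j$, and of their conjugates, with coefficients bounded by $C_m\Lambda^{j-i}$. Also $\|f^{(j)}\|\lesssim\eps\Lambda^j$. Take the scalar product of the second equation with $v^{(j)}$ and substitute the first:
\[
Q(v^{(j)})-j^2\|a'v^{(j)}\|^2=(f^{(j)}+s_j,v^{(j)})-(r_j,Av^{(j)}+ja'v^{(j)}).
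\]
By \eqref{basic} the left side is at least $Q(v^{(j)})/2$, and hence
\[
Q(v^{(j)})^{1/2}\leq CL\big(\|f^{(j)}\|+\|s_j\|+\|r_j\|\big).
\]
Now \eqref{Ltwo} follows by induction on $j$.

\medskip
\noindent{\bf Step 3:} {\sl Uniform estimates.} Write $Y=(u,v)$. The Sobolev inequality in $y$ gives $\sup_y\|Y^{(j)}\|_{L^2(B)}\lesssim\eps\Lambda^{j+1}$ for $j\leq m-2$. The system \eqref{system} expresses $\db u$ and $\partial v$ linearly through $f,Y,Y',Y''$ and their conjugates. The $i$-th $y$-derivatives of the coefficients are bounded by $C_m\Lambda^i$. We apply the elliptic estimates on $B$ twice, using first $W^{1,2}\subset L^4$ and then $W^{1,4}\subset C^0$. Each application costs two derivatives in $y$, so
\[
\sup|Y^{(j)}|\lesssim\eps\Lambda^{j+5}\qquad(j\leq m-6).
\]
One more use of \eqref{system} gives $|u|_j\lesssim\eps\Lambda^{j+7}$ for $j\leq m-8$.

Put $\tilde u=e^{t\psi}u$. On $\{|y|\leq2L\}$ we have $e^{t\psi}\lesssim1$ and $\mu=0$, so $E+P_a\tilde u=\eps e^{t\psi}v''$. The lemma follows.
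\end{proof}

Combining this with Proposition \ref{ends}, we obtain one step of the iteration.

\begin{Prop}\label{step}
For every $m\geq10^4$ there is $M_0(m)$, and for every $M\geq M_0(m)$ there is $L_0(m,M)$, with the following property. If $a$ is an approximate solution of type $(m,M,L)$ and $L\geq L_0(m,M)$, then there is a smooth form $a^+$ with
\[
p_k(a^+-a)\leq\eps^{3/4}\qquad(k\leq m/10).
\]
If $p_1(a^+-\alpha)\leq\delta_0$, then $a^+$ is an approximate solution of type $(m',M',6L/5)$ for all $m'\in\{m,m+1\}$ and $M'\in\{M,M+1\}$.
\end{Prop}

\begin{proof}
Let $\tilde u$ be given by Lemma \ref{center}. Let $\kappa(y)$ be a cutoff, with derivatives bounded independently of $L$, equal to $1$ for $|y|\leq1.1L-1$ and to $0$ for $|y|\geq1.1L+1$. Then
\[
E+P_a(\kappa\tilde u)=\kappa(E+P_a\tilde u)-f_+-f_- .
\]
Here $f_\pm$ is the part of $-\kappa'\bar a\tilde u$ supported in $\{|y\mp1.1L|\leq1\}$, and $|f_\pm|_j\lesssim\eps\Lambda^{j+7}$ for $j\leq m-8$.

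Apply Proposition \ref{ends}$(ii)$ to $f_\pm$, after a translation in $y$, with $\lambda=\lambda_\pm$, $R=L/20$ and $N=20M$. Note that $e^{-NR}=\eps$. We get forms $u_\pm$ which vanish for $\pm y\leq1.05L$ and are constant multiples of $\alpha$ for $\pm y\geq1.15L$. On their supports $P_a=P_{\lambda_\pm\alpha}$. The constants $C_N$ and $C_{N,j}$, $j\leq m$, are less than $e^L$ when $L$ is large. So $u_1=\kappa\tilde u+u_++u_-$ satisfies
\begin{equation}\label{uone}
|u_1|_j\lesssim\eps\Lambda^{j+19}\quad(j\leq m-20),\qquad
|E+P_au_1|_0\lesssim\eps^2\Lambda^{19}.
\end{equation}
In particular $|a+u_1|_{m-20}\lesssim K$.

Choose a real function $\phi\in C_c^\infty(-1,1)$ with integral $1$ and with vanishing moments of orders $1,\dots,m$. Let $a^+$ be the convolution in $y$ of $a+u_1$ with $\Lambda^2\phi(\Lambda^2y)$. It is a constant multiple of $\alpha$ on each component of $\{|y|\geq6L/5\}$. Convolution commutes with $\db$, and the usual smoothing estimates give
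\[
|a^+|_{m+1}\lesssim K\Lambda^{42},\qquad
|a^+-a-u_1|_j\lesssim K\Lambda^{-2(m-20-j)}\quad(j\leq m-20).
\]
Put $d=a^+-a$. Since $\Lambda^{m-1}=K/\eps$, it follows that
\[
|d-u_1|_1\lesssim\eps^2\Lambda^{40},\qquad
|d|_k\lesssim\eps\Lambda^{k+19}\quad(k\leq m/10).
\]
By \eqref{taylor} and \eqref{uone},
\[
|E(a^+)|_0\leq|E+P_au_1|_0+|P_a(d-u_1)|_0+|\bar d\,d'|_0\lesssim\eps^2\Lambda^{40}.
\]
As $d'$ is supported in $\{|y|\leq6L/5\}$, we also have $p_k(d)\lesssim\eps\Lambda^{k+19}$ for $k\leq m/10$.

Because $m\geq10^4$, we have $\Lambda^{42}\leq\eps^{-1/200}$ and $\Lambda^{m/10}\leq\eps^{-0.12}$. Choose $M_0(m)$ so large that the factors $e^{C(m)L}$ hidden in the estimates above are at most $\eps^{-1/200}$. Then
\[
|E(a^+)|_0\leq\eps^{1.99},\qquad|a^+|_{m+1}\leq\eps^{-0.11},\qquad p_k(d)\leq\eps^{3/4}.
\]
The number $\eps^+=e^{-6M'L/5}$ lies between $\eps^{3/2}$ and $\eps^{6/5}$. Hence $|E(a^+)|_0\leq\eps^+$ and $|a^+|_{m+1}\leq(\eps^+)^{-1/10}$, as required.
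\end{proof}

We come to the existence theorem.

\begin{Th}\label{main}
Let $B$ be a compact Riemann surface of genus at least two, $\mathcal L$ a line bundle of degree zero on $B$, and $X=\PP(\mathcal L\oplus\mathcal O)$. Let $\alpha$ satisfy $(A3)$. Fix $k\geq1$ and a nonzero element $b$ of the infinite dimensional space $\N$. For every sufficiently small $s>0$ there is a form $a_s$ such that:

\noindent $(i)$ $dz=z\,a_s$ defines a nonsingular $C^\infty$ foliation $\F_{a_s}$ of $X$ by complex curves, with $C_0$ and $C_\infty$ as leaves;

\noindent $(ii)$ $p_k(a_s-\alpha-sb)=o(s)$ as $s\to0$;

\noindent $(iii)$ $\F_{a_s}$ is not holomorphic.

\noindent In particular $\F_\alpha$ is a $C^\infty$ limit of non-holomorphic foliations by complex curves.
\end{Th}

\begin{proof}
Call a triple $(m,M,L)$ {\sl good} if Proposition \ref{step} applies to it. Fix $m_1\geq\max(10^4,10k)$ and $M_1\geq M_0(m_1)$. Define $L_1$ by $\eps_1=e^{-M_1L_1}=s^{3/2}$. For small $s$ this triple is good.

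Put $a^1=\alpha+s\kappa b$, where $\kappa$ is a cutoff with uniformly bounded derivatives, equal to $1$ for $|y|\leq L_1-1$ and to $0$ for $|y|\geq L_1$. Since $P_\alpha b=0$ and $b=O(e^{-M_1|y|})$,
\[
E(a^1)=s\kappa'\bar\alpha b+O(s^2)=O(s^2).
\]
So $a^1$ is an approximate solution of type $(m_1,M_1,L_1)$ for small $s$, and $p_k(a^1-\alpha-sb)=o(s)$.

Given a good triple $(m_n,M_n,L_n)$, put $L_{n+1}=6L_n/5$ and choose the other two entries as follows.
\begin{itemize}
\item If $(m_n+1,M_n,L_{n+1})$ is good, increase $m$ by one.
\item Otherwise, if $M_n<M_0(m_n+1)$ and $(m_n,M_n+1,L_{n+1})$ is good, increase $M$ by one.
\item Otherwise keep $m$ and $M$.
\end{itemize}
All these triples are good. Moreover $m_n\to\infty$. Indeed, if $m_n$ were eventually equal to $m$, then $M_n$ would become constant and at least $M_0(m+1)$, and the first rule would apply for large $n$.

The numbers $\eps_n=e^{-M_nL_n}$ satisfy $\eps_{n+1}\leq\eps_n^{6/5}$. Hence $\sum\eps_n^{3/4}\leq2s^{9/8}$ for small $s$. We may thus apply Proposition \ref{step} repeatedly, the condition $p_1(a^n-\alpha)\leq\delta_0$ being preserved. We obtain approximate solutions $a^n$ of type $(m_n,M_n,L_n)$ with
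\[
p_j(a^{n+1}-a^n)\leq\eps_n^{3/4}\qquad(j\leq m_n/10).
\]
They converge in every norm $p_j$ to a form $a_s$, and $p_k(a_s-a^1)\leq2s^{9/8}$. This proves $(ii)$.

Since $E(a^n)\to0$ uniformly, $a_s$ is a weak solution of \eqref{eq}. Its limits at $\pm\infty$ are multiples of $\alpha$, because this holds for each $a^n$. Lemma \ref{extend} now gives $(i)$. As $b$ is nonzero and decays, $b'\not\equiv0$. By $(ii)$ we have $a_s'\not\equiv0$ for small $s$, which is $(iii)$. The last assertion follows from Lemma \ref{extend}, since $k$ is arbitrary.
\end{proof}

\section{Applications and final remarks}

The foliations just constructed cannot be made holomorphic by restricting them to a neighborhood of a compact leaf, nor by changing the complex structure.

\begin{Th}\label{conj}
Let $\F=\F_{a_s}$ be as in Theorem \ref{main}, with $s$ small. Then:

\noindent $(i)$ $\F$ is not holomorphic on any neighborhood of $C_0$ or of $C_\infty$;

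\noindent $(ii)$ no continuous transverse conformal structure is invariant under the holonomy of $\F$. In particular $\F$ is not $C^1$ conjugate to a holomorphic foliation of any complex surface.
\end{Th}

\begin{proof}
Write $a=a_s$. The foliation $\F$ projects to the foliation $dy=a+\bar a$ of $B\times\R$, which is spanned by $V$ and $\bar V$. Differentiating \eqref{eq} in $y$ gives
\begin{equation}\label{twist}
\bar Va'=-\bar a'\,a' .
\end{equation}
By the similarity principle (\cite{Vekua}), a solution of $|u_{\bar w}|\leq C|u|$ is locally a holomorphic function times a continuous function without zeros. So $a'$ vanishes on a whole leaf if it vanishes on an open part of it. Since $a$ is uniformly close to $\alpha$, lifting a loop on which $\alpha+\bar\alpha$ has a nonzero period shows that $y$ is unbounded in both directions on each leaf. This proves $(i)$.

Suppose that an invariant structure as in $(ii)$ exists. Since $X$ is compact, the holonomy maps between fibers of the ruling then have uniformly bounded dilatation. They commute with rotations, so in the coordinates $(y,\arg z)$ their differentials fix the second coordinate vector. Therefore $|\log\varphi'|$ is uniformly bounded, where $\varphi$ ranges over the holonomy maps in the variable $y$.

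For $x\in B\times\R$ let $G(x)$ be the supremum of $\log\varphi'$ at $x$, taken over all leafwise paths starting at $x$. The function $G$ is bounded and lower semicontinuous. As the endpoint of a path moves, $\log\varphi'$ has differential $a'+\bar a'$. Hence $G$ is smooth along the leaves, with $VG=-a'$. For a compactly supported function $\kappa(y)$, integration by parts along the leaves and \eqref{twist} give
\[
\int\kappa|a'|^2=-\int\kappa\bar a'\,VG
=\int G\big(V(\kappa\bar a')+\kappa|a'|^2\big)=\int G\,\kappa'a\,\bar a' .
\]
Let $\kappa\to1$ with $\kappa'$ bounded. Since $a'$ is integrable, the right side tends to zero. So $a'\equiv0$, a contradiction.
\end{proof}

The forms of Proposition \ref{ends}$(i)$ are real analytic in $y$, so they remain independent on any half cylinder. Consequently, on every fixed neighborhood of the zero section of $\mathcal L$, the non-holomorphic foliations having that section as a leaf approach $\F_\alpha$ along an infinite dimensional space of directions. In this sense the question of \cite{Thom} has a positive answer.

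For products we can also treat the remaining genera. Transversality to the ruling is not assumed.

\begin{Th}\label{iff}
Let $B$ be a compact Riemann surface of genus $g$. The surface $B\times\PP^1$ carries a nonsingular, non-holomorphic $C^\infty$ foliation by complex curves if and only if $g\geq2$.
\end{Th}

\begin{proof}
By Theorem \ref{main}, it suffices to show that for $g\leq1$ every such foliation $\F$ is holomorphic.

\medskip
\noindent{\bf Step 1:} {\sl Degrees.} Let $C$ be a fiber of one of the two projections. The differential of that projection gives a section of the dual of $T\F|_C$, which vanishes at the tangencies of $\F$ with $C$. Apply the similarity principle to \eqref{frob} near these points. We find that either $C$ is a leaf, or the tangencies are isolated and have positive index. In the second case $\deg T\F|_C\leq0$, with equality only if $C$ is everywhere transverse to $\F$.

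Let $d_1$ and $d_2$ be the degrees of $T\F$ on the curves $B\times\{z\}$ and $\{w\}\times\PP^1$. The Whitney formula for $c_2$ reads
\[
4-4g=d_1(2-d_2)+d_2(2-2g-d_1).
\]
If $g=0$, then $(d_1-1)(d_2-1)=-1$. One of the degrees is then $2$, and $\F$ is one of the two rulings. If $g=1$, then $d_1(1-d_2)=0$. Since $d_2=2$ or $d_2\leq0$, we get $d_1=0$. Thus each curve $B\times\{z\}$ is a leaf or is everywhere transverse to $\F$. From now on $g=1$, $w$ is a flat coordinate on $B$, and $Z\subset\PP^1$ is the closed set over which these curves are leaves.

\medskip
\noindent{\bf Step 2:} {\sl The set $Z$.} Take a coordinate $z$ centered at a point of $Z$. Near $B\times\{0\}$ the foliation is spanned by $\partial_w+b\,\partial_z$, where
\begin{equation}\label{bb}
b_{\bar w}=-\bar b\,b_{\bar z}.
\end{equation}
Off $Z$ the leaves are local graphs $w(z)$ with $dw/dz=1/b$. Hence $\max_w\log|b(w,z)|$ is locally a supremum of harmonic functions there. It tends to $-\infty$ on $Z$, so it is subharmonic near $0$. Therefore either $b\equiv0$ near $B\times\{0\}$, or the Taylor series of $b$ in $z,\bar z$ has a first nonzero homogeneous term $b_k$, with $k\geq1$.

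In the second case, integrating \eqref{bb} over $B$ gives $\int_B\bar b_k\,\partial_{\bar z}b_k=0$. If $k=1$, the coefficient of $z$ in this identity shows that $\partial_{\bar z}b_1=0$. Then \eqref{bb} shows that $b_1$ is independent of $w$. If $k\geq2$, then \eqref{bb} shows first that $b_k$ is independent of $w$, and the identity gives $\partial_{\bar z}b_k=0$. In both cases
\begin{equation}\label{order}
b=cz^k+O(|z|^{k+1}),\qquad b_{\bar z}=O(|z|^k),\qquad c\neq0 .
\end{equation}
So every point of $Z$ is interior or isolated. Either $Z=\PP^1$, and we are done, or $Z$ is finite.

\medskip
\noindent{\bf Step 3:} {\sl The twist vanishes.} Over $\PP^1\setminus Z$ the foliation is spanned by $W=\partial_z+a\,\partial_w$, with twist $\tau=a_{\bar w}$. Differentiating $\bar Wa=0$ gives $\bar W\tau=-\overline{a_w}\,\tau$ and $\bar Wa_w=-|\tau|^2$. These imply the classical identity (\cite{DK})
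\[
W\bar W\log|\tau|^2=2|\tau|^2\qquad\text{where }\tau\neq0 .
\]
Thus $\log|\tau|$ is subharmonic on the leaves, and $\max_w\log|\tau|$ is subharmonic off $Z$ in every coordinate $z$. Near $Z$ we have $a=1/b$ and $\tau=\bar b\,b_{\bar z}/b^2$, which is bounded by \eqref{order}. The singularities on $Z$ are therefore removable.

The expression $\tau\,dz$ does not depend on the coordinate $z$. In an affine coordinate, $\max_w\log|\tau|$ is thus subharmonic on $\C$ and tends to $-\infty$ at infinity. Hence $\tau\equiv0$. The foliation is holomorphic over $\PP^1\setminus Z$, and by continuity everywhere.
\end{proof}

We close with two remarks. Taking products, Theorem \ref{main} gives smooth non-holomorphic foliations by complex hypersurfaces on projective manifolds of every dimension at least two. Secondly, the twist of our examples vanishes to infinite order along $C_0$ and $C_\infty$, so they are never real analytic. We do not know whether a compact K\"ahler surface can carry a real analytic example, or whether a surface of general type can carry a smooth one.

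\end{document}
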